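\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{microtype}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\col}{col}
\title{Cores of abelian Cayley graphs\\through coprime stripe collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that the core of every circulant graph or digraph is circulant, whatever its order. The proof treats the core as a translational tile whose vertex neighborhoods can be exchanged without destroying the tiling. Prajapati's coprime stripe collapse supplies one explicit complement for all the exchanged tiles, and comparing them diagonalizes the adjacency matrix of the core. The method also allows one elementary abelian Sylow subgroup of rank at most three. Some restriction on the group is necessary: we construct a cubelike graph whose core is not a Cayley graph of any abelian group. This gives a negative answer to the question of Ne\v set\v ril and \v S\'amal whether the core of a cubelike graph is cubelike.
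\end{abstract}

\section{Introduction}
All graphs, digraphs, and groups in this paper are finite. A digraph is a \emph{core} if each of its endomorphisms is an automorphism. Every digraph $\Gamma$ has a homomorphism onto an induced subdigraph that is a core. This subdigraph is unique up to isomorphism and is called the core of $\Gamma$. Two digraphs are \emph{homomorphically equivalent} if each has a homomorphism to the other, which happens exactly when their cores are isomorphic; see~\cite{HT}. Graphs are regarded as symmetric digraphs.

For a subset $S$ of an abelian group $G$, the Cayley digraph $\Cay(G,S)$ has vertex set $G$ and arcs $x\to x+s$ for $s\in S$. It is \emph{circulant} if $G$ is cyclic and \emph{cubelike} if $G=\Z_2^n$. We study whether the core of such a digraph again has a translation structure. Ne\v set\v ril and \v S\'amal asked this for cubelike graphs~\cite{NS}, and \v S\'amal posed the question for powers of other abelian groups~\cite{Samal}. We settle the circulant and cubelike cases, with opposite answers.

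\begin{theorem}\label{thm:main}
Let $G=\Z_q^k\times\Z_m$, where $q$ is a prime not dividing $m$ and $0\le k\le3$. The core of every Cayley digraph of $G$ is isomorphic to a Cayley digraph of a quotient of $G$. In particular, the core of every circulant is circulant.
\end{theorem}

No condition is placed on the prime factors of $m$, their exponents, or the valency. The case $k=0$ characterizes the homomorphism classes that contain a circulant.

\begin{corollary}\label{cor:circulant}
A digraph is homomorphically equivalent to a circulant if and only if its core has an automorphism that permutes all its vertices in one cycle.
\end{corollary}
\begin{proof}
Such an automorphism exists exactly when the core is circulant. This is sufficient because a digraph is equivalent to its core, and it is necessary by Theorem~\ref{thm:main}.
\end{proof}

\begin{theorem}\label{thm:cube}
There is a cubelike graph whose core is not a Cayley graph of any abelian group. In particular, the core of a cubelike graph need not be cubelike.
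\end{theorem}

\paragraph{Earlier results and related work.}
The core of a vertex-transitive graph is vertex-transitive~\cite{Welzl}, and Hahn and Tardif showed that its order divides the order of the graph~\cite{HT}. This settles circulants of prime order. Rotheram and Zhou determined the cores of imprimitive arc-transitive graphs whose order is a product of two distinct primes~\cite{RZ}. Roberson proved that a normal Cayley graph, and hence any abelian Cayley graph, can be partitioned into copies of its core~\cite{Roberson}. This tiling is our starting point. For nonabelian groups the core need not be a Cayley graph, since every vertex-transitive graph is a retract of a Cayley graph~\cite{Sabidussi,HT}.

Man\v cinska, Pivotto, Roberson, and Royle showed that the core of a cubelike graph, together with its orbital graphs, inherits many structural and spectral properties of cubelike graphs. They deduced that such a core is cubelike if it has at most $32$ vertices~\cite{MPRR}. We are not aware of an earlier resolution of either the circulant or the cubelike case.

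On the tiling side, Coven and Meyerowitz constructed a standard complement for every set of integers satisfying their conditions T1 and T2~\cite{CM}. For a tile, having this complement is equivalent to T2; see also \L aba and Londner~\cite{LL}. Prajapati recently proved that every integer tile satisfies T2~\cite{Prajapati}.

\paragraph{Proof mechanism.}
A core $Y$ of $\Cay(G,S)$ tiles $G$, with a reflected fiber of the homomorphism onto $Y$ as its complement. We show that the neighborhood of one vertex of $Y$ can be cut out and replaced by a translate of the neighborhood of any other, and that the new set has the same complement. All these sets therefore also share a complement described by base-$p$ digits. Subtracting two of the resulting tiling equations shows that many characters of $G$ are eigenvectors of the core. Deleting the digits used by the complement turns them into the characters of a smaller group.

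Two ingredients come from~\cite{Prajapati}. The first is stripe collapse: products of residue fibers form Boolean row or column stripes, and the Frobenius identity in a coprime quotient allows only one orientation. The second is the device of changing one piece of a tile, using positivity to see that the result is still a tile, and subtracting. Sections~\ref{sec:masks}--\ref{sec:digits} carry out Prajapati's argument with an arbitrary abelian coprime factor, as is needed for $k=2,3$. For cyclic groups, Theorem~\ref{thm:digits} is a reformulation of the theorem of~\cite{Prajapati}.

The counterexample uses the correspondence between cores and tilings in the reverse direction, and does not depend on stripe collapse. We build a set with colored pairs and embed it in an elementary abelian $2$-group so that all its translates fold back onto it isomorphically. A parity computation in $\F_2^4$ excludes a transitive abelian group of symmetries. The colors are then encoded in a graph that is a core. No step requires a computer.

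\section{Masks and primary allocation}\label{sec:masks}
Write $[x]$ for the basis element of $\Z[G]$ corresponding to $x\in G$, and identify a set $A\subseteq G$ with its mask $\sum_{a\in A}[a]$. Let $J_G$ be the mask of $G$. Characters are extended linearly to $\Z[G]$. If two sets satisfy $AB=J_G$, we call each of them a \emph{tile} and a \emph{complement} of the other. We will repeatedly use the following observation.

\begin{lemma}[Positivity]\label{lem:positive}
If $B\subseteq G$, if $A\in\Z[G]$ has nonnegative coefficients, and if $AB=J_G$, then $A$ is the mask of a complement of $B$.
\end{lemma}
\begin{proof}
The set $B$ is nonempty, so every coefficient of $A$ is bounded by some coefficient of $AB$.
\end{proof}

Let $G=H\times\Z_{p^n}$, where $p$ is prime and $H$ is abelian of order prime to $p$. For $1\le e\le n$, the characters of $G$ of order $p^e$ are trivial on $H$ and are Galois conjugate. Say that a set \emph{owns level $e$} if these characters vanish on its mask. The next lemma is the counting argument of~\cite[Lemma~2.1]{CM}.

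\begin{lemma}[Primary allocation]\label{lem:allocation}
If $A$ and $B$ are complements in $G$, each level $1\le e\le n$ is owned by exactly one of them.
\end{lemma}
\begin{proof}
A nontrivial character vanishes on $AB$, so every level has an owner. If $A$ owns level $e$, then $\Phi_{p^e}(z)$ divides $\sum_{(h,x)\in A}z^x$ in $\Z[z]$, where $0\le x<p^n$. As $\Phi_{p^e}(1)=p$, the set $A$ owns at most $v_p(|A|)$ levels. Likewise $B$ owns at most $v_p(|B|)$ levels. These two bounds add up to $n$.
\end{proof}

\section{Boolean stripes over an arbitrary coprime factor}\label{sec:stripes}
Keep this notation and suppose $n\ge1$. Put $G'=H\times p\Z_{p^n}$ and $g=[(0,1)]$. Sets $A,B\subseteq G$ have unique decompositions
\begin{equation}\label{eq:fibers}
 A=\sum_{i=0}^{p-1}g^iA_i,\qquad B=\sum_{j=0}^{p-1}g^jB_j,\qquad A_i,B_j\subseteq G'.
\end{equation}
A set owns level $1$ exactly when its $p$ fibers have equal size.

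\begin{lemma}[Stripe collapse]\label{lem:collapse}
Suppose that $A$ and $B$ are complements and that $B$ owns level $1$. There are sets $U_0,\ldots,U_{p-1}\subseteq G'$, possibly empty, such that
\[
 A_iB_j=U_i\quad\text{for all }i,j,\qquad g^pU_i=U_i,\qquad \sum_iU_i=J_{G'}.
\]
\end{lemma}
\begin{proof}
Put $F_{ij}=A_iB_j$. Its coefficients are $0$ or $1$, since $g^{i+j}F_{ij}$ is one of the nonnegative summands of $AB$. Let $\chi$ be a nontrivial character of $G'$, let $\Q(\chi)$ be the field generated by its values, and set
\[
 a(z)=\sum_i\chi(A_i)z^i,\qquad b(z)=\sum_j\chi(B_j)z^j.
\]
Every solution of $\zeta^p=\chi(g^p)$ is the value at $g$ of an extension of $\chi$ to $G$. Hence $a(\zeta)b(\zeta)=0$ for each such $\zeta$.

If $\chi(g^p)\ne1$, then $\Q(\chi)$ is the $d$th cyclotomic field for a multiple $d$ of $p$, and adjoining $\zeta$ gives the $pd$th cyclotomic field. This extension has degree $p$, so $a$ or $b$ is the zero polynomial. Thus $\chi(F_{ij})=0$ for every such $\chi$, which proves $g^pF_{ij}=F_{ij}$.

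If $\chi(g^p)=1$, the order of $\chi$ is prime to $p$, and $\Phi_p$ is irreducible over $\Q(\chi)$. It divides $ab$, so one of $a,b$ has all $p$ coefficients equal. Moreover $a(1)b(1)=0$. For the trivial character, the numbers $|B_j|$ are equal and $|A||B|=p|G'|$. We have now checked the identities
\[
 (A_i-A_k)(B_j-B_l)=0,\qquad \sum_{i,j}F_{ij}=pJ_{G'}
\]
at every character of $G'$, so they hold in $\Z[G']$.

By the first identity, the coefficients of the $F_{ij}$ at a fixed point have the form $u_i+v_j$. If both $u$ and $v$ were nonconstant, these sums would take at least three values. So the coefficient matrix has constant rows or constant columns. It has exactly $p$ ones, and they therefore fill a single row or a single column. Let $U_i$ be the set of points where they fill row $i$, and $V_j$ the set where they fill column $j$. These $2p$ sets partition $G'$, are fixed by $g^p$, and satisfy $F_{ij}=U_i+V_j$. From $F_{ij}F_{kl}=F_{il}F_{kj}$ we obtain
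\begin{equation}\label{eq:minor}
 (U_i-U_k)(V_j-V_l)=0.
\end{equation}

Write $U_i=\bar U_i\times p\Z_{p^n}$ and $V_j=\bar V_j\times p\Z_{p^n}$. Cancelling the integer $p^{n-1}$ shows that~\eqref{eq:minor} also holds for the barred sets in $\Z[H]$. Put $\bar U=\sum_i\bar U_i$ and $\bar V=\sum_j\bar V_j=J_H-\bar U$. Summing over $k,l$ and then reducing modulo $p$ gives $\bar U\bar V\equiv0$. Consequently $\bar U^2\equiv|\bar U|J_H$, and the Frobenius identity gives
\[
 \sum_{h\in\bar U}[ph]\equiv\bar U^p\equiv|\bar U|^{p-1}J_H\pmod p.
\]
Since $p\nmid|H|$, the left side is the mask of a set of size $|\bar U|$. Its coefficients are all congruent, so $\bar U$ is empty or equals $H$. In the first case $A_iB_j=V_j$ for all $i,j$, and the $A_i$ have equal size. Then $A$ also owns level $1$, contrary to Lemma~\ref{lem:allocation}. Hence every $V_j$ is empty.
\end{proof}

\section{A common digit complement}\label{sec:digits}
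Say that a set $B'$ \emph{replaces} a tile $B$ if every complement of $B$ is a complement of $B'$. This relation is transitive. Write $x\in\Z_{p^n}$ as $\sum_{e=1}^nx_ep^{e-1}$ with $0\le x_e<p$, and for $L\subseteq\{1,\ldots,n\}$ put
\[
 D_L=\{x\in\Z_{p^n}:x_e=0\text{ for all }e\notin L\}.
\]
The mask of $D_L$ is a product of geometric sums, one for each $e\in L$. It follows that a character of order $p^e$ vanishes on $D_L$ exactly when $e\in L$.

\begin{lemma}\label{lem:oneprime}
If $p\nmid|H|$, every tile $B$ of $H\times\Z_{p^n}$ is replaced by a set $B_*\times D_L$ with $B_*\subseteq H$.
\end{lemma}
\begin{proof}
We induct on $n$, the case $n=0$ being trivial. For $n\ge1$ use~\eqref{eq:fibers} and put $P=1+g+\cdots+g^{p-1}$, so that $PJ_{G'}=J_G$. By induction, every tile of $G'$ is replaced in $G'$ by a set $B'=B_*\times D_L$ with $1\notin L$.

Suppose first that $B$ owns level $1$. Let $A$ be any complement of $B$. By Lemma~\ref{lem:collapse}, for all integers $h_0,\ldots,h_{p-1}$ the element
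\[
 C_h=\sum_ig^{ph_i}A_i
\]
satisfies $C_hB_0=J_{G'}$. By Lemma~\ref{lem:positive}, it is a complement of $B_0$ in $G'$. Choose $B'$ as above replacing $B_0$; this choice does not involve $A$. Then $C_hB'=J_{G'}$ for every $h$. Subtracting the equation for $h=0$ from the equation for the $i$th unit vector gives $(g^p-1)A_iB'=0$. Since $g^iP-P$ is a multiple of $g^p-1$,
\[
 APB'=\sum_ig^iPA_iB'=P\sum_iA_iB'=J_G.
\]
Thus $PB'=B_*\times D_{L\cup\{1\}}$ replaces $B$.

If $B$ does not own level $1$, then every complement $A$ does. Apply Lemma~\ref{lem:collapse} with the two sets interchanged. It gives $A_iC=J_{G'}$ for every $i$, where $C=\sum_jB_j$. Hence $C$ is a tile of $G'$, and it depends only on $B$. Choose $B'$ replacing $C$. Then $AB'=\sum_ig^iA_iB'=PJ_{G'}=J_G$, so $B'$ replaces $B$.
\end{proof}

\begin{theorem}\label{thm:digits}
Let $G=E\times\prod_p\Z_{p^{n_p}}$, where $E=\Z_q^k$ with $k\le3$ and the product is over finitely many primes $p\ne q$. Every tile $B$ of $G$ is replaced by a set
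\[
 B^\flat=E_0\times\prod_pD_{L_p},
\]
where $E_0$ is a subgroup of $E$ and $L_p\subseteq\{1,\ldots,n_p\}$.
\end{theorem}
\begin{proof}
We induct on the number of primes $p$. Suppose there are none, so that $G=E$. If $|B|=1$ or $B=E$, take $E_0=0$ or $E_0=E$, respectively. Since $k\le3$, the remaining sizes are $|E|/q$ and $q$. Recall that a sum of $q$ roots of unity of order dividing $q$ vanishes exactly when its terms are distinct.

If $|B|=|E|/q$, choose a nontrivial character $\chi$ with $\chi(B)\ne0$. Every complement $A$ has $q$ elements and satisfies $\chi(A)=0$, so it is a transversal of $E_0=\ker\chi$. If $|B|=q$, let $E_0$ be generated by the difference of two distinct elements of $B$. A nontrivial character that is trivial on $E_0$ is not injective on $B$. It does not vanish on $B$, and so it vanishes on every complement $A$. Together with $|A||E_0|=|E|$, this gives $AE_0=J_E$.

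For the inductive step write $G=H\times\Z_{p^n}$, and let $B_*\times D_L$ be given by Lemma~\ref{lem:oneprime}. For a complement $A$ of $B$, write $AD_L=\sum_{0\le x<p^n}g^xC_x$ with $C_x\in\Z[H]$. Each $C_x$ is nonnegative and satisfies $C_xB_*=J_H$, so it is a complement of $B_*$ in $H$. By induction $B_*$ is replaced in $H$ by a set $B_*^\flat$ of the required form. Then $C_xB_*^\flat=J_H$ for all $x$, whence $AD_LB_*^\flat=J_G$.
\end{proof}

\section{From cores to exchangeable tiles}\label{sec:exchange}
Let $G$ be as in Theorem~\ref{thm:main}, decomposed as in Theorem~\ref{thm:digits}, and let $\Gamma=\Cay(G,S)$. Choose $Y\subseteq G$ inducing a core of $\Gamma$, and a homomorphism $r:\Gamma\to\Gamma[Y]$. For every $t\in G$, the map $y\mapsto r(y+t)$ is an endomorphism of $\Gamma[Y]$ and hence an automorphism. Therefore
\begin{equation}\label{eq:fold}
 r:\Gamma[Y+t]\longrightarrow\Gamma[Y]\quad\text{is an isomorphism for every }t\in G.
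\end{equation}
Fix $y_0\in Y$ and let $B=\{-x:r(x)=y_0\}$. Every translate of $Y$ contains exactly one point of $r^{-1}(y_0)$, which says that $YB=J_G$. Let $B^\flat$ replace $B$ as in Theorem~\ref{thm:digits}. In particular $YB^\flat=J_G$. For $y\in Y$ put
\[
 N_y=\{s\in S:y+s\in Y\}.
\]
This is the out-neighborhood of $y$ in the core, translated by $-y$.

\begin{lemma}[Neighborhood exchange]\label{lem:exchange}
The product $N_yB^\flat$ is independent of $y\in Y$.
\end{lemma}
\begin{proof}
We first prove this with $B$ in place of $B^\flat$. Fix $x\in G$. The translate $Y-y+x$ contains $x$ and a unique point $x'$ with $r(x')=y_0$. The coefficient of $[-x]$ in $N_yB$ counts the $s\in N_y$ with $r(x+s)=y_0$. It is therefore $1$ if $x\to x'$ is an arc and $0$ otherwise. By~\eqref{eq:fold}, this arc is present exactly when $r(x)\to y_0$ is an arc. The last condition does not involve $y$.

Now let $y,y'\in Y$ and consider the group-ring element
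\[
 A=[-y]Y-N_y+N_{y'}.
\]
It is nonnegative because $N_y$ is contained in the translate $[-y]Y$, and $AB=J_G$ by the preceding paragraph. By Lemma~\ref{lem:positive}, it is a complement of $B$, and hence of $B^\flat$. Subtracting $[-y]YB^\flat=J_G$ from $AB^\flat=J_G$ proves the lemma.
\end{proof}

Write a character of $G$ as $\chi=\chi_E\prod_p\chi_p$, and let $\Sigma$ be the set of characters with $\chi(B^\flat)\ne0$. Thus $\chi\in\Sigma$ exactly when $\chi_E$ is trivial on $E_0$ and each $\chi_p$ has order $p^e$ with $e\notin L_p$, the value $e=0$ being allowed. Let $M$ be the adjacency matrix of $\Gamma[Y]$.

\begin{lemma}\label{lem:eigen}
For every $\chi\in\Sigma$, the restriction $\chi|_Y$ is an eigenvector of $M$. Denote its eigenvalue by $\lambda(\chi)$. If $\chi_p$ has order $p^e$, if $j\in L_p$ satisfies $j<e$, and if $\eta$ is a character of order dividing $p^j$, then $\chi\eta\in\Sigma$ and $\lambda(\chi\eta)=\lambda(\chi)$.
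\end{lemma}
\begin{proof}
By Lemma~\ref{lem:exchange}, the number $\lambda(\chi)=\chi(N_y)$ is independent of $y$, and
\[
 (M\chi)(y)=\sum_{s\in N_y}\chi(y+s)=\lambda(\chi)\chi(y).
\]
The same $Y,r,B,B^\flat$ serve for the reversed digraph $\Cay(G,-S)$. Thus $\chi|_Y$ is also an eigenvector of the adjoint $M^{\mathsf T}$, necessarily with eigenvalue $\overline{\lambda(\chi)}$. It follows that two members of $\Sigma$ with different eigenvalues are orthogonal on $Y$.

The $p$-component of $\chi\eta$ still has order $p^e$, so $\chi\eta\in\Sigma$. Suppose that $\eta$ has order exactly $p^j$. The set $B^\flat$ owns level $j$, so $\eta(Y)\ne0$ by Lemma~\ref{lem:allocation}. This number is the inner product of $\chi\eta$ and $\chi$ on $Y$, and their eigenvalues must agree. Every character of order dividing $p^j$ is a power of one of order $p^j$, so iteration gives the general case.
\end{proof}

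\section{Digit deletion and the Cayley structure}
The set $B^\flat$ need not be a subgroup, so we cannot simply pass to a quotient. Instead we delete its digits.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $p$, list the elements of $\{1,\ldots,n_p\}\setminus L_p$ as $e_1<\cdots<e_{d_p}$, and define
\[
 \varphi_p:\Z_{p^{n_p}}\to\Z_{p^{d_p}},\qquad \varphi_p(x)=\sum_{l=1}^{d_p}x_{e_l}p^{l-1}.
\]
Together with the quotient map $E\to E/E_0$, these give a map
\[
 \varphi:G\longrightarrow\bar G=(E/E_0)\times\prod_p\Z_{p^{d_p}}.
\]
The group $\bar G$ is isomorphic to a quotient of $G$. The fibers of $\varphi$ are translates of $B^\flat$. Since $YB^\flat=J_G$, the sets $Y$ and $B^\flat$ have no nonzero difference in common, and $|Y|=|\bar G|$. Hence $\varphi$ restricts to a bijection $Y\to\bar G$.

We claim that, for every character $\theta$ of $\bar G$, the function $\theta\circ\varphi$ restricts to an eigenvector of $M$. Consider a prime $p$ for which $\theta_p$ is nontrivial, and write $\theta_p(v)=\exp(2\pi i\,uv/p^l)$ with $p\nmid u$ and $1\le l\le d_p$. Put $e=e_l$, and let $j$ be the largest element of $L_p\cup\{0\}$ below $e$. The consecutive digits in positions $j+1,\ldots,e$ are all retained by $\varphi_p$, and position $e$ moves to position $l$. Therefore
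\[
 \frac{\varphi_p(x)}{p^l}-\frac{x}{p^e}\pmod 1
\]
depends only on $x$ modulo $p^j$. It follows that $\theta_p\circ\varphi_p$ is a linear combination of characters $\chi_p\eta$, where $\chi_p(x)=\exp(2\pi i\,ux/p^e)$ and $\eta^{p^j}=1$.

Put $\chi_p=1$ when $\theta_p$ is trivial, and let $\chi_E$ be the lift to $E$ of the remaining component of $\theta$. Then $\chi=\chi_E\prod_p\chi_p$ belongs to $\Sigma$. Multiplying the expansions just obtained expresses $\theta\circ\varphi$ as a linear combination of characters. By Lemma~\ref{lem:eigen}, applied one prime at a time, they all lie in $\Sigma$ and have eigenvalue $\lambda(\chi)$. This proves the claim.

Label the vertices of the core by $\bar G$ using $\varphi$. Its adjacency matrix is now diagonal in the character basis of $\bar G$, so it commutes with every translation. The core is therefore a Cayley digraph of $\bar G$.
\end{proof}

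\section{A coloring with no transitive abelian symmetry}\label{sec:coloring}
We turn to Theorem~\ref{thm:cube}. The first step is to realize~\eqref{eq:fold} for a set with colored pairs in place of a graph.

Let $Q=\F_2^4$ and let $\cR$ be the space of all functions $Q\to\F_2$. Denote by $Q^*\subseteq\cR$ the subspace of linear forms, and by $\cR_h$ the subspace of functions with period $h\in Q$; thus $\cR_0=\cR$. The evaluations $\delta_i(f)=f(i)$, for $i\in Q$, form a basis of the dual space $\cR^*$. Let $K$ be the space of alternating bilinear forms on $\cR$. For $\xi,\xi'\in\cR^*$ define $\xi\wedge\xi'\in K$ by
\[
 (\xi\wedge\xi')(f,f')=\xi(f)\xi'(f')+\xi(f')\xi'(f).
\]
Put $\Omega=Q\times K$. The \emph{color} of an unordered pair of distinct points $(i,k),(j,l)\in\Omega$ consists of the vector $h=i+j$ and the restrictions to $\cR_h\times\cR_h$ and to $Q^*\times Q^*$ of the form
\begin{equation}\label{eq:color}
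 k+l+\delta_i\wedge\delta_j.
\end{equation}

\begin{lemma}\label{lem:folding}
There are an elementary abelian $2$-group $G$ and maps $\iota:\Omega\to G$ and $r:G\to\Omega$ such that $v\mapsto r(\iota(v)+t)$ is a color-preserving permutation of $\Omega$ for every $t\in G$.
\end{lemma}
\begin{proof}
For $\xi=\sum_{i\in I}\delta_i$ with $I\subseteq Q$, put
\[
 \sigma(\xi)=\sum_{i\in I}i,\qquad \kappa(\xi)=\sum_{\{i,j\}\subseteq I}\delta_i\wedge\delta_j,
\]
where the second sum is over two-element subsets. The map $\sigma$ is linear, and $\kappa(\xi+\delta_i)=\kappa(\xi)+\xi\wedge\delta_i$ whether or not $i\in I$. Define
\[
 G=\cR^*\times K,\qquad \iota(i,k)=(\delta_i,k),\qquad r(\xi,k)=(\sigma(\xi),k+\kappa(\xi)).
\]
For $t=(\xi,k_0)$ and $a=\sigma(\xi)$, the map in the statement is the permutation
\[
 (i,k)\longmapsto\bigl(i+a,\ k+k_0+\kappa(\xi)+\xi\wedge\delta_i\bigr).
\]
It preserves $h=i+j$ and changes~\eqref{eq:color} by
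\[
 \xi\wedge(\delta_i+\delta_j)+\delta_i\wedge\delta_j+\delta_{i+a}\wedge\delta_{j+a}.
\]
On $\cR_h$ we have $\delta_i=\delta_j$ and $\delta_{i+a}=\delta_{j+a}$, so all three terms vanish. On $Q^*$ we have $\delta_{i+a}=\delta_i+\xi$ and $\delta_{j+a}=\delta_j+\xi$, so the last term cancels the first two.
\end{proof}

The obstruction to abelian symmetry rests on the following rigidity statement.

\begin{lemma}\label{lem:fano}
Let $W=\F_2^3$. Let $\gamma$ be an alternating bilinear map from $W^*\times W^*$ to the functions $W\to\F_2$ vanishing at $0$. Suppose that every vector in $\ker\ell\cap\ker\ell'$ is a period of $\gamma(\ell,\ell')$. Then every $\gamma(\ell,\ell')$ is a linear function.
\end{lemma}
\begin{proof}
The cross product identifies $\bigwedge^2W^*$ with $W$. Thus $\gamma(\ell,\ell')=\gamma_{\ell\times\ell'}$ for functions $\gamma_u$ depending linearly on $u\in W$. Every $u$ has the form $\ell\times\ell'$, and this vector lies in $\ker\ell\cap\ker\ell'$. Hence $u$ is a period of $\gamma_u$. For $u,v\in W$ it follows that
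\[
 0=\gamma_{u+v}(u+v)=\gamma_u(u+v)+\gamma_v(u+v)=\gamma_u(v)+\gamma_v(u).
\]
So $\gamma_u(v)=\gamma_v(u)$, and the right side is linear in $v$.
\end{proof}

\begin{lemma}\label{lem:noabelian}
No abelian group of color-preserving permutations is transitive on $\Omega$.
\end{lemma}
\begin{proof}
Suppose there is such a group. For each $a\in Q$ choose an element $g_a$ with $g_a(0,0)=(a,0)$. The color of a pair determines $i+j$, and it determines $k+l$ when $i=j$. Therefore
\[
 g_a(i,k)=(i+a,k+\mu(a,i)),\qquad \mu(a,0)=0,
\]
for some $\mu:Q\times Q\to K$. Write $\mu_{f,f'}(a,i)$ for the value of the form $\mu(a,i)$ at $(f,f')$. Preservation of colors between points over $i$ and $i+h$, and between points over $i$ and $0$, gives respectively
\begin{align}
 \mu_{f,f'}(a,i+h)&=\mu_{f,f'}(a,i) &&(f,f'\in\cR_h),\label{eq:period}\\
 \mu_{\ell,\ell'}(a,i)&=\ell(a)\ell'(i)+\ell(i)\ell'(a) &&(\ell,\ell'\in Q^*).\label{eq:linear}
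\end{align}

\paragraph{An invariant of three-dimensional quotients.}
The second coordinates of $g_ag_b(0,0)$ and $g_ag_bg_c(0,0)$ are $\mu(a,b)$ and $\mu(b,c)+\mu(a,b+c)$. By commutativity, both expressions are symmetric in their arguments. Consequently
\[
 \tau(a,b,c)=\mu(a,b)+\mu(a,c)+\mu(a,b+c)
\]
is symmetric in $a,b,c$. It is also unchanged when $c$ is replaced by $b+c$.

Fix a nonzero $o\in Q$ and restrict the form $\tau(a,b,c)$ to $\cR_o\times\cR_o$. By~\eqref{eq:period} and symmetry, this restriction depends only on $a,b,c$ modulo $o$. Permutations and the substitution $c\mapsto b+c$ generate $\mathrm{GL}_3(\F_2)$. Hence all triples that give a basis of $Q/\langle o\rangle$ yield the same alternating bilinear form $T$ on $\cR_o$.

\paragraph{Three values of the invariant.}
Let $x,y,z$ be any basis of the linear forms vanishing at $o$. With products taken pointwise, we claim that
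\begin{equation}\label{eq:values}
 T(zx,zy)=0,\qquad T(xy,z)=1,\qquad T(y,yz)=0.
\end{equation}
Choose $b,c,a\in Q$ whose images in $Q/\langle o\rangle$ are dual to $x,y,z$, in that order. Put $W=\ker z$ and identify $W^*$ with the linear forms on $Q$ that vanish at $a$. For $\ell,\ell'\in W^*$ and $i\in W$ define
\[
 \gamma_1(\ell,\ell')(i)=\mu_{z\ell,z\ell'}(a,i),\qquad
 \gamma_2(\ell,\ell')(i)=\mu_{\ell\ell',z}(a,i)+\ell(i)\ell'(i).
\]
Both maps are bilinear in $(\ell,\ell')$, vanish at $i=0$, and have the periods required in Lemma~\ref{lem:fano}, by~\eqref{eq:period}. The first is alternating because $\mu(a,i)$ is. The second is alternating because $\ell^2=\ell$ and because~\eqref{eq:linear} gives $\mu_{\ell,z}(a,i)=\ell(i)$.

Thus $\gamma_1(x,y)$ and $\gamma_2(x,y)$ are linear on $W$, and the values of each at $b,c,b+c$ sum to zero. The values of $xy$ at these points sum to one. This proves the first two identities in~\eqref{eq:values}. The third follows from~\eqref{eq:period}, since $y$ and $yz$ both have period $b$.

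\paragraph{The contradiction.}
The identities~\eqref{eq:values} hold for every ordered basis, and $T$ is symmetric. Applying the first of them to the basis $y,z,x+y$ and expanding gives
\[
 0=T\bigl((x+y)y,(x+y)z\bigr)=T(xy,xz)+T(xy,yz)+T(y,xz)+T(y,yz).
\]
The four terms on the right are $0,0,1,0$, which is impossible.
\end{proof}

\section{From colored pairs to cubelike graphs}
It remains to encode $\Omega$ in a graph that is a core. The passage from that graph to a cubelike graph is a version of the cubelike hull used in~\cite{BNT,MPRR}.

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Number the colors $1,\ldots,s$. Write $\col(u,v)$ for the color of a pair in $\Omega$, and put $\col(u,u)=0$. Let $D=s|\Omega|$, and choose $n\ge s$ so large that $N=2^n$ satisfies
\begin{equation}\label{eq:large}
 (N-1)^2>3D(N+D).
\end{equation}
Let $V=\F_2^{n+1}$, with standard basis $\varepsilon_1,\ldots,\varepsilon_{n+1}$. Let $S_0$ be the set of vectors with last coordinate $1$, and put $S_j=\{\varepsilon_1,\ldots,\varepsilon_j\}$ for $1\le j\le s$. Define a graph $\Delta$ on $\Omega\times V$ by
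\[
 (u,t)\sim(v,t')\quad\Longleftrightarrow\quad t+t'\in S_{\col(u,v)}.
\]
Call an edge \emph{inner} if $u=v$ and \emph{outer} otherwise. Let $Z$ be the graph complement of $\Delta$.

\paragraph{Equivalence with a cubelike graph.}
Take $G,\iota,r$ from Lemma~\ref{lem:folding}. Put $\widetilde G=G\times V$, and extend $\iota$ and $r$ by the identity on $V$ to maps $\tilde\iota$ and $\tilde r$. For each $t\in\widetilde G$, the map $w\mapsto\tilde r(\tilde\iota(w)+t)$ is an automorphism of $\Delta$, and hence of $Z$. In particular $\tilde\iota$ is injective and $\tilde r$ is surjective. Varying $t$ then shows that $Z$ and $\Delta$ are vertex-transitive. Consider the cubelike graph
\[
 \Gamma=\Cay\bigl(\widetilde G,\{\tilde\iota(w)+\tilde\iota(w'):ww'\text{ is an edge of }Z\}\bigr).
\]
The map $\tilde\iota$ is a homomorphism $Z\to\Gamma$. Every edge of $\Gamma$ is a translate of the image of an edge of $Z$, so $\tilde r$ is a homomorphism $\Gamma\to Z$. Thus $\Gamma$ and $Z$ have isomorphic cores.

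\paragraph{The graph $Z$ is a core.}
Inner edges change the last coordinate in $V$, and outer edges preserve it. A triangle of $\Delta$ would therefore have zero or two inner edges. If two edges of a triangle are inner, so is the third. If none is inner, three standard basis vectors sum to zero, which is impossible. Hence $\Delta$ is triangle-free. It is not bipartite, because distinct $u,v,w\in\Omega$ give the $5$-cycle
\[
 (u,0),\quad(v,\varepsilon_1),\quad(w,0),\quad(u,\varepsilon_1),\quad(u,\varepsilon_{n+1}).
\]

Let $\rho$ be a homomorphism from $Z$ onto a core with vertex set $Y$. Every image of $Y$ under an automorphism of $Z$ meets every fiber of $\rho$ exactly once. Averaging over the transitive automorphism group, as in~\cite{HT}, shows that the fibers have equal size. They are cliques of $\Delta$, so this size is $1$ or $2$.

Suppose it is $2$. If two vertices of $Y$ were adjacent in $\Delta$, no edge of $Z$ would join their fibers, and the two fibers would form a $K_4$ in $\Delta$. So $Y$ is an independent set of $\Delta$ containing half of the vertices. Since $\Delta$ is regular, counting edges shows that every edge meets $Y$. This makes $\Delta$ bipartite, a contradiction. The fibers are therefore singletons, and $Z$ is the core of $\Gamma$.

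\paragraph{Recovery of the colors.}
The inner edges form a complete bipartite graph $K_{N,N}$ on each set $\{u\}\times V$. Each inner edge thus lies in at least $(N-1)^2$ four-cycles of $\Delta$. A four-cycle through an outer edge contains a second outer edge, in one of three positions. Each vertex meets $N$ inner edges and at most $D$ outer edges, so an outer edge lies in at most $3D(N+D)$ four-cycles.

By~\eqref{eq:large}, every automorphism of $\Delta$ preserves the inner edges and so permutes the sets $\{u\}\times V$. For $u\ne v$, exactly $\col(u,v)|V|$ edges join $\{u\}\times V$ to $\{v\}\times V$. The induced permutation of $\Omega$ therefore preserves colors. If $Z$ were a Cayley graph of an abelian group, its translations would induce a transitive abelian group of color-preserving permutations of $\Omega$. Lemma~\ref{lem:noabelian} excludes this.
\end{proof}

\begin{thebibliography}{99}
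\bibitem{BNT} L. Beaudou, R. Naserasr, and C. Tardif, Homomorphisms of binary Cayley graphs, \emph{Discrete Math.} 338 (2015), 2539--2544.
\bibitem{CM} E. M. Coven and A. Meyerowitz, Tiling the integers with translates of one finite set, \emph{J. Algebra} 212 (1999), 161--174.
\bibitem{HT} G. Hahn and C. Tardif, Graph homomorphisms: structure and symmetry, in \emph{Graph Symmetry}, Kluwer, 1997, 107--166.
\bibitem{LL} I. \L aba and I. Londner, Combinatorial and harmonic-analytic methods for integer tilings, \emph{Forum Math. Pi} 10 (2022), e8.
\bibitem{MPRR} L. Man\v cinska, I. Pivotto, D. E. Roberson, and G. F. Royle, Cores of cubelike graphs, \emph{European J. Combin.} 87 (2020), 103092.
\bibitem{NS} J. Ne\v set\v ril and R. \v S\'amal, On tension-continuous mappings, \emph{European J. Combin.} 29 (2008), 1025--1054.
\bibitem{Prajapati} J. Prajapati, Coven--Meyerowitz T2 necessity through coprime stripe collapse, arXiv:2609.22280 (2026).
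\bibitem{Roberson} D. E. Roberson, Cores of vertex transitive graphs, \emph{Electron. J. Combin.} 20(2) (2013), P45.
\bibitem{RZ} R. Rotheram and S. Zhou, Cores of imprimitive symmetric graphs of order a product of two distinct primes, \emph{J. Graph Theory} 81 (2016), 364--392.
\bibitem{Sabidussi} G. Sabidussi, Vertex-transitive graphs, \emph{Monatsh. Math.} 68 (1964), 426--438.
\bibitem{Samal} R. \v S\'amal, Cores of Cayley graphs, \emph{Open Problem Garden}.
\bibitem{Welzl} E. Welzl, Symmetric graphs and interpretations, \emph{J. Combin. Theory Ser. B} 37 (1984), 235--244.
\end{thebibliography}
\end{document}
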